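# Steady states of the duplication–loss–copy equation: a short proof by linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassetti and Toscani proved that their kinetic model of duplication, loss and copy, when it conserves the mean, has a unique steady state with any prescribed mean and finite $r$-th moment, and that solutions converge to it exponentially fast. We give a short, self-contained proof with the same hypotheses, rate and constant. The main observation is that the stationary equation is linear in the logarithmic derivative of the generating function. This gives a formula for the steady state, from which its mean and $r$-th moment bound can be read off. The method also shows that a steady state of finite positive mean exists exactly when an $x\log x$ condition holds.

## 1. The theorem

Let $X,Y$ be random variables in $\mathbb N=\{0,1,2,\dots\}$ with probability generating functions (p.g.f.'s) $A,B$ and finite means $a,b$. As in [1], neither is almost surely zero, so $a,b>0$.

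For a law $f$ on $\mathbb N$, let $Q(f)$ be the law of
$$\sum_{i=1}^{V}X_i+\sum_{i=1}^{V'}Y_i ,$$
where $V,V'$ have law $f$, the $X_i$ and $Y_i$ are copies of $X$ and $Y$, and all variables are independent. If $f$ has p.g.f. $F$, then $Q(f)$ has p.g.f. $F(A(z))F(B(z))$.

A *solution* is a family of laws $(f_t)_{t\ge0}$ satisfying $\partial_tf_t=Q(f_t)-f_t$. In integrated form, its p.g.f.'s satisfy
$$e^tF_t(z)=F_0(z)+\int_0^te^\tau F_\tau(A(z))\,F_\tau(B(z))\,d\tau . \tag{1}$$
A *steady state* is a law with $Q(f)=f$, that is, a constant solution.

Fix $r\in(1,2]$. Put $\Delta=a^r+b^r$ and $M_r(f)=\sum_v v^rf(v)$. For laws $f,g$ with p.g.f.'s $F,G$, put
$$d_r(f,g)=\sup_{0<z<1}\frac{|F(z)-G(z)|}{(1-z)^r},\qquad d_r^*(f,g)=\sup_{0<z<1}\frac{|F(z)-G(z)|}{(-\log z)^r}.$$

**Theorem 1** (Bassetti–Toscani [1, Theorems 2 and 3]).

**(i)** *Any two solutions satisfy*
$$d_r(f_t,g_t)\le e^{(\Delta-1)t}\,d_r(f_0,g_0)\qquad(t\ge0),$$
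*and the same holds for $d_r^*$.*

**(ii)** *Suppose that $a+b=1$, so that $\Delta<1$, and that $c:=\mathbb E[X^r+Y^r]<\infty$. For each $m>0$ there is a unique steady state $f_\infty$ with mean $m$ and $M_r(f_\infty)<\infty$. If $f_0$ has mean $m$ and $M_r(f_0)<\infty$, then $d_r(f_0,f_\infty)<\infty$ and*
$$d_r(f_t,f_\infty)\le e^{-(1-\Delta)t}\,d_r(f_0,f_\infty)\qquad(t\ge0).$$

Part (ii) is the main theorem of [1], on convergence to equilibrium, and part (i) is the contraction estimate behind it. We do not treat the separate results of [1] on rescaled solutions with growing mean or on the quasi-invariant limit.

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. It uses metrics adapted from Gabetta, Toscani and Wennberg [6].

For (i), it expands both solutions in Wild series, bounds the coefficients through a recurrence solved by Gamma functions, and resums the series.

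For (ii), it iterates the nonlinear map $Q$. An inequality for $r$-th moments of random sums [1, Lemma 19] bounds the iterates. A comparison of $d_r$, $d_r^*$ and moments [1, Lemma 18] is used to show that they form a Cauchy sequence. Prokhorov's theorem then supplies a limit, to which the moment information is transferred.

The special case where $X$ and $Y$ are Bernoulli$(1/2)$ and the steady state is Poisson was studied later as the binomial reshuffling model [4, 5].

### What is new

**The steady state is given by a formula.** We show that its p.g.f. is
$$F(z)=\exp\Big(-m\int_z^1H(x)\,dx\Big), \tag{2}$$
where $H$ is the p.g.f. of one random variable $Z$ that does not depend on $m$. The mean is then automatically $m$. The $r$-th moment reduces to the moment of $Z$ of order $r-1\le1$, where subadditivity suffices. The construction uses only monotone convergence. It needs no metric, compactness argument or $r$-th moment inequality for random sums.

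**The contraction estimate is proved directly from (1).** A short comparison argument replaces the Wild series and the Gamma-function calculations.

**The sharp moment hypothesis is identified.** Theorem 2 in Section 3 gives a necessary and sufficient condition for existence. It is not used in proving Theorem 1.

The individual tools are classical. Formula (2) is the canonical form of an infinitely divisible law on $\mathbb N$ with finite mean [10]. It appears in [1, Proposition 11] for the linear quasi-invariant limit equation, and we show that it also solves the nonlinear equation. Taking the logarithmic derivative is a form of size-biasing, a standard device for branching processes [9] and smoothing transforms [7]. Monotone backward iteration goes back to Loynes [8]. The variable $Z$ has the stationary law of a branching process with immigration in a random environment, whose small moments are commonly bounded by subadditivity [2]. The exponentially weighted supremum below is Bielecki's device [3]. No result from these papers is assumed.

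## 2. Proof of Theorem 1

### Step 1. Contraction

**Lemma.** *Let $F_t,G_t$ be the p.g.f.'s of two solutions. Suppose that $U_t(z)\ge0$ is continuous in $t$ and that, for $t\ge 0$ and $0<z\le1$,*
$$U_t(z)\ge|F_0(z)-G_0(z)|+\int_0^t\big[U_\tau(A(z))+U_\tau(B(z))\big]\,d\tau. \tag{3}$$
*Then $e^t|F_t(z)-G_t(z)|\le U_t(z)$.*

*Proof.* Put $D_t=e^t|F_t-G_t|$. Numbers in $[0,1]$ satisfy $|xy-x'y'|\le|x-x'|+|y-y'|$. So, by (1), $D$ satisfies (3) with the inequality reversed. Let
$$K=\sup_{t\ge0,\ 0<z\le1}e^{-3t}\big(D_t(z)-U_t(z)\big)^+\le1 .$$
Subtracting the two inequalities gives
$$D_t(z)-U_t(z)\le\int_0^t2Ke^{3\tau}\,d\tau\le\tfrac23Ke^{3t}.$$
Hence $K\le\frac23K$, so $K=0$. ∎

Bernoulli's inequality gives $1-A(z)\le a(1-z)$, and Jensen's inequality gives $-\log A(z)\le-a\log z$. The same bounds hold for $B$ with $b$. Thus both weights $w(z)=(1-z)^r$ and $w(z)=(-\log z)^r$ satisfy
$$w(A(z))+w(B(z))\le\Delta\,w(z).$$

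Let $d$ be the corresponding distance between $f_0$ and $g_0$. We may assume that it is finite. Then $U_t=d\,e^{\Delta t}w$ satisfies (3), and the Lemma gives (i).

### Step 2. The linear equation

Now assume the hypotheses of (ii), and put $s=r-1\in(0,1]$. Under the substitution (2), the stationary equation $F=(F\circ A)(F\circ B)$ becomes, after taking logarithms and differentiating,
$$H(z)=A'(z)H(A(z))+B'(z)H(B(z)). \tag{4}$$
We construct a p.g.f. $H$ solving (4).

Let $X^\circ$ and $Y^\circ$ have p.g.f.'s $A'/a$ and $B'/b$. Thus $\mathbb P(X^\circ=k-1)=k\,\mathbb P(X=k)/a$ for $k\ge1$. Toss one coin, and define a random nondecreasing map $\Phi:\mathbb N\to\mathbb N$ by
$$\Phi(k)=\begin{cases}X^\circ+X_1+\dots+X_k&\text{with probability }a,\\[2pt] Y^\circ+Y_1+\dots+Y_k&\text{with probability }b,\end{cases}$$
where the coin and all summands are independent. Then
$$\mathbb E\,z^{\Phi(k)}=A'(z)A(z)^k+B'(z)B(z)^k. \tag{5}$$
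Since $x\mapsto x^s$ is subadditive and concave, we also have
$$\mathbb E\,\Phi(k)^s\le a\big[\mathbb E(X^\circ)^s+(ak)^s\big]+b\big[\mathbb E(Y^\circ)^s+(bk)^s\big]\le c+\Delta k^s. \tag{6}$$

Take independent copies $\Phi_1,\Phi_2,\dots$ of $\Phi$, and set
$$Z_0=0,\qquad Z_n=\Phi_1\circ\Phi_2\circ\dots\circ\Phi_n(0).$$
The maps are nondecreasing and $\Phi_{n+1}(0)\ge0$, so $Z_n$ increases to a limit $Z\le\infty$.

Define $\tilde Z_n\uparrow\tilde Z$ in the same way from $\Phi_2,\Phi_3,\dots$. These are copies of $Z_n$ and $Z$, independent of $\Phi_1$, and $Z_{n+1}=\Phi_1(\tilde Z_n)$. By (6), $\mathbb EZ_{n+1}^s\le c+\Delta\,\mathbb EZ_n^s$. Induction and monotone convergence give
$$\mathbb EZ^s\le\frac{c}{1-\Delta}. \tag{7}$$

In particular, $Z$ and $\tilde Z$ are finite almost surely. The integer sequences $Z_n$ and $\tilde Z_n$ are therefore eventually constant, and $Z=\Phi_1(\tilde Z)$. Conditioning on $\tilde Z$ and using (5) shows that $H(z)=\mathbb Ez^Z$ solves (4).

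### Step 3. The steady state

Define $F$ by (2). It is a positive constant times the exponential of a power series with nonnegative coefficients, and $F(1)=1$. So $F$ is the p.g.f. of a law $f_\infty$. Integrating (4) gives
$$\int_z^1H=\int_{A(z)}^1H+\int_{B(z)}^1H .$$
Hence $F=(F\circ A)(F\circ B)$, and $f_\infty$ is a steady state.

Let $V$ have law $f_\infty$ and be independent of $Z$. Comparing coefficients in $F'=mFH$ gives
$$v\,f_\infty(v)=m\,\mathbb P(1+V+Z=v).$$
Summing over $v$ shows that $\mathbb EV=m$. Multiplying by $v^s$ before summing, and using (7), gives
$$M_r(f_\infty)=m\,\mathbb E(1+V+Z)^s\le m\Big(1+m^s+\frac c{1-\Delta}\Big)<\infty .$$

### Step 4. Uniqueness and convergence

For $v\in\mathbb N$ and $u=1-z\in[0,1]$,
$$0\le z^v-1+vu\le\min\{vu,(vu)^2\}\le(vu)^r ,$$
by Bernoulli's inequality, the bound $z^v\le 1$ and Taylor's formula. So a law $g$ with mean $m$ and p.g.f. $G$ satisfies $0\le G(z)-1+mu\le M_r(g)u^r$. Applying this to both $g$ and $f_\infty$ gives
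$$d_r(g,f_\infty)\le\max\{M_r(g),M_r(f_\infty)\}.$$

Thus $d_r(f_0,f_\infty)<\infty$. Part (i), applied to $f_t$ and the constant solution $f_\infty$, gives the stated rate.

If $g$ is another steady state with mean $m$ and $M_r(g)<\infty$, then (i) at $t=1$ gives $d_r(g,f_\infty)\le e^{\Delta-1}d_r(g,f_\infty)<\infty$. Since $\Delta<1$, it follows that $g=f_\infty$. This completes the proof of Theorem 1. ∎

**Remark.** Theorem 1 concerns given solutions, but their existence also needs no Wild series. Extend $Q$ to measures of mass at most one by its generating-function formula. It is monotone and squares the mass. The Picard iterates of
$$f_t=e^{-t}f_0+\int_0^te^{\tau-t}Q(f_\tau)\,d\tau,$$
started from zero, therefore increase to a solution of mass $\mu_t\le1$. Since $\mu'=\mu^2-\mu$ and $\mu_0=1$, we have $\mu\equiv1$. Uniqueness is the Lemma with $U=0$.

## 3. A complement: the sharp moment condition

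**Theorem 2.** *Let $a,b>0$ with $a+b=1$, and let $0<m<\infty$. A steady state of mean $m$ exists if and only if*
$$\mathbb E[X\log X+Y\log Y]<\infty\qquad(0\log0=0). \tag{8}$$
*In that case it is unique among all laws of mean $m$. It is given by (2), and so is infinitely divisible. Every solution with initial mean $m$ converges to it in total variation.*

*Proof.* **Sufficiency.** Use the maps of Step 2, and put $I_j=\Phi_j(0)$ and $q=\max(a,b)<1$. The $I_j$ are independent and identically distributed, with
$$\mathbb E\log(1+I_j)=\mathbb E[X\log X+Y\log Y]<\infty.$$
By the Borel–Cantelli lemma, almost surely $1+I_j\le q^{-j/2}$ for all large $j$.

As in [9], we condition on the immigration. Let $\mathcal G$ be generated by all the coins and all the $I_j$. Given $\mathcal G$, the maps remain independent and $\mathbb E[\Phi_j(k)\mid\mathcal G]\le I_j+qk$. Hence
$$\mathbb E[Z\mid\mathcal G]\le\sum_{j\ge1}q^{j-1}I_j<\infty\quad\text{almost surely}.$$
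So $Z$ is finite almost surely. This is all that Steps 2 and 3 need to produce a steady state of mean $m$. Replacing $m$ by $m/n$ in (2) gives an $n$-th convolution root, which proves infinite divisibility.

**Uniqueness and convergence.** Take two solutions with initial mean $m$, and write $u=1-z$. Then $F_0(z)-G_0(z)=o(u)$ as $u\to0$. So for each $\varepsilon>0$ there is a constant $C$ with $|F_0(z)-G_0(z)|\le\varepsilon u+Cu^2$ on $[0,1]$.

With $\lambda=a^2+b^2<1$, the function $U_t=\varepsilon e^tu+Ce^{\lambda t}u^2$ satisfies (3). Therefore
$$\sup_z|F_t(z)-G_t(z)|\le\varepsilon+Ce^{(\lambda-1)t}.$$
Since $\varepsilon$ is arbitrary, the left side tends to zero as $t\to\infty$. If both solutions are steady, this gives uniqueness. If one is steady, the continuity theorem for p.g.f.'s and Scheffé's lemma give convergence in total variation.

**Necessity.** Let $F$ be the p.g.f. of a steady state of mean $m$. Since $A(0)\ge1-a>0$ and $B(0)\ge1-b>0$, we have $F(0)=F(A(0))F(B(0))>0$. The function
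$$h(u)=-u^{-1}\log F(1-u)$$
is therefore continuous and positive on $(0,1]$. It tends to $m$ as $u\to0$, so it is bounded.

Put $\alpha(u)=1-A(1-u)$ and $\beta(u)=1-B(1-u)$. Both lie in $[pu,u]$, where $p=\min\{\mathbb P(X>0),\mathbb P(Y>0)\}\in(0,1)$. Stationarity reads
$$u\,h(u)=\alpha(u)\,h(\alpha(u))+\beta(u)\,h(\beta(u)). \tag{9}$$
Let $\pi_k=\mathbb P(X>k)+\mathbb P(Y>k)$, so that $\sum_{k\ge0}\pi_k=1$. The function
$$\kappa(u)=\frac{\alpha(u)+\beta(u)}u=\sum_{k\ge0}\pi_k(1-u)^k$$
is nonincreasing and at most one.

By (9), the numbers $\gamma_n=\max_{[p^n,1]}h$ satisfy $\gamma_n\le\kappa(p^n)\gamma_{n+1}$. Hence
$$0<h(1)\le(\sup h)\prod_{n\ge0}\kappa(p^n),$$
which forces $\sum_n(1-\kappa(p^n))<\infty$. Since $(1-p^n)^k\le\frac12$ whenever $k\ge p^{-n}$,
$$\sum_{n\ge0}\big(1-\kappa(p^n)\big)\ge\frac12\sum_{n\ge0}\ \sum_{k\ge p^{-n}}\pi_k\ge\frac1{2\log(1/p)}\sum_{k\ge1}\pi_k\log k .$$
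The last sum is therefore finite. It equals
$$\mathbb E\sum_{1\le k<X}\log k+\mathbb E\sum_{1\le k<Y}\log k.$$
Since $\sum_{1\le k<x}\log k\sim x\log x$ as $x\to\infty$, condition (8) follows. ∎
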